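\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.9cm]{geometry}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Powers of Dehn Twists: a Short Proof]{A Short Proof that Powers of Dehn Twists generate Right-Angled Artin Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Seo's theorem that explicit powers of finitely many Dehn twists generate a right-angled Artin group.
It rests on one ping-pong inclusion, obtained by counting lifts of curves to the hyperbolic plane.
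The proof also lowers the exponent: if the curves have pairwise intersection numbers at most $N$, then every exponent $m \geq N+5$ works.
This improves the bounds $N^2+N+3$ of Seo and $N+15$ of Runnels, and it is optimal up to the additive constant.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and Main Theorem}

Let $\Sigma$ be a connected oriented surface of genus $n_g$ with $n_p$ punctures, where $3n_g+n_p-3>0$, and let $\operatorname{Mod}(\Sigma)$ be its mapping class group.
By a \emph{curve} we mean the homotopy class of an unoriented essential simple closed curve.
The geometric intersection number is denoted by $i(\alpha,\beta)$, and two curves \emph{cross} if it is positive.
A \emph{multicurve} is a set of curves no two of which cross.
The Dehn twist along $\gamma$ is $T_\gamma$, and a \emph{multitwist} along a multicurve $\mathcal{B}$ is a product $\prod_{\beta\in\mathcal{B}}T_\beta^{n_\beta}$ with integer exponents $n_\beta$.

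Given a finite set $\mathcal{F}$ of curves, let $\Gamma$ be the graph on $\mathcal{F}$ whose edges join the pairs of distinct curves that do not cross.
Its \emph{right-angled Artin group} is
\[
A(\Gamma)=\langle\, \mathcal{F} \mid [\alpha,\beta]=1 \text{ whenever } i(\alpha,\beta)=0 \,\rangle .
\]
Twists along disjoint curves commute, so each integer $m$ determines a homomorphism
\[
\varphi\colon A(\Gamma)\to\operatorname{Mod}(\Sigma),\qquad \gamma\mapsto T_\gamma^m .
\]

\begin{theorem}[Main theorem]\label{thm:main}
Let $m$ be a nonzero integer such that
\begin{equation}\label{eq:bound}
\lvert m\rvert\ \geq\ \frac{i(\alpha,\gamma)+3}{i(\beta,\gamma)}+2
\end{equation}
whenever $\alpha,\beta,\gamma\in\mathcal{F}$ and both $\alpha$ and $\gamma$ cross $\beta$ (the case $\alpha=\gamma$ included).
Then $\varphi$ is an isomorphism from $A(\Gamma)$ onto $\langle T_\gamma^m \mid \gamma\in\mathcal{F}\rangle$.
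\end{theorem}

This contains the main theorem of Seo \cite{Seo} in full.
To state that result, let $\Delta(\mathcal{F})$ be the maximum of $\operatorname{lcm}\{i(\alpha,\beta),i(\beta,\gamma)\}$ over $\alpha,\beta,\gamma\in\mathcal{F}$, with the convention $\operatorname{lcm}\{a,0\}=0$.

\begin{corollary}[{Seo \cite[Theorem 1.1]{Seo}}]\label{cor:seo}
The map $\varphi$ is an isomorphism onto $\langle T_\gamma^m \mid \gamma\in\mathcal{F}\rangle$ if $\Delta(\mathcal{F})\geq2$ and
\[
\lvert m\rvert\ \geq \max_{\substack{\alpha,\beta,\gamma\in\mathcal{F}\\ i(\beta,\gamma)>0}}\frac{\Delta(\mathcal{F})+2\,i(\alpha,\gamma)+1}{i(\beta,\gamma)}+2,
\]
and also if $\Delta(\mathcal{F})=1$ and $\lvert m\rvert\geq7$.
\end{corollary}

\begin{proof}
In the first case $\Delta(\mathcal{F})+2\,i(\alpha,\gamma)+1\geq i(\alpha,\gamma)+3$, so \eqref{eq:bound} holds.
In the second, all intersection numbers in $\mathcal{F}$ are at most $1$, so the right side of \eqref{eq:bound} is at most $6$.
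\end{proof}

\begin{corollary}\label{cor:linear}
Let $N\geq1$.
If all intersection numbers in $\mathcal{F}$ are at most $N$, then $\varphi$ is injective for $\lvert m\rvert\geq N+5$.
If they all belong to $\{0,N\}$, then $\varphi$ is injective for $\lvert m\rvert\geq 3+3/N$.
\end{corollary}

\begin{proof}
The right side of \eqref{eq:bound} is at most $(N+3)/1+2$ in the first case and at most $(N+3)/N+2$ in the second.
\end{proof}

\begin{remark}
On a surface of positive genus, $N+5$ cannot be replaced by $N$.
Take $i(\alpha,\beta)=1$ and $\gamma=T_\beta^N(\alpha)$.
Then $i(\beta,\gamma)=1$ and $i(\alpha,\gamma)=N$, so $A(\Gamma)$ is free on $\alpha,\beta,\gamma$, whereas $T_\gamma^N=T_\beta^NT_\alpha^NT_\beta^{-N}$.
Examples of this kind appear in \cite{HT,Run}.
\end{remark}

Koberda \cite{Kob} proved that $\varphi$ is injective for all large $m$, as part of a theorem that also covers pseudo-Anosov maps of subsurfaces.
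Earlier, Hamidi-Tehrani \cite{HT} gave numerical criteria for twists along pairwise crossing curves to generate a free group.
Crisp--Paris \cite{CP} and Funar \cite{Fun} showed that squares suffice for special configurations of curves.
Seo \cite{Seo} proved Corollary \ref{cor:seo} by studying actions on the trees dual to curves, and deduced the bound $N^2+N+3$ for $N\geq 2$.
Runnels \cite[Corollary 4.3]{Run} obtained the bound $N+15$ from subsurface projections and the Behrstock inequality.
His bound does not imply Corollary \ref{cor:seo}, which allows $m=6$ for arbitrarily large $N$.

The work closest to ours is \cite{Seo}.
Section \ref{sec:guide} says what we take from it and what is new.

\subsection{Hyperbolic Structure}

Give $\Sigma$ a complete hyperbolic metric of finite area, with universal cover $\mathbb{H}^2$, and identify each curve with its geodesic representative.
Distinct curves $\alpha$ and $\beta$ then meet in exactly $i(\alpha,\beta)$ points.
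A \emph{lift} of a curve or multicurve is a component of its preimage in $\mathbb{H}^2$.
Two geodesics of $\mathbb{H}^2$ \emph{cross} if they meet transversally, that is, if their endpoints are linked.
We use the following standard facts; see \cite{FM} for background.

\begin{enumerate}[label=(H\arabic*)]
\item\label{H1}
The lifts of a multicurve are pairwise disjoint.
If a geodesic crosses three of them, then the middle one separates the other two.
\item\label{H2}
If $\gamma$ crosses $\beta$, then the lifts of $\gamma$ crossing a lift $\tilde\beta$ of $\beta$, ordered along $\tilde\beta$, form a bi-infinite sequence.
The stabilizer of $\tilde\beta$ in $\pi_1(\Sigma)$ is infinite cyclic, and a generator shifts this sequence by $i(\beta,\gamma)$ places.
\item\label{H3}
A lift $\tilde F$ of a bi-Lipschitz homeomorphism $F$ of $\Sigma$ is a quasi-isometry, so it extends to a homeomorphism of the circle at infinity \cite[Theorem III.H.3.9]{BH}.
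Acting on endpoints, it induces a permutation $\tilde F_*$ of the geodesics of $\mathbb{H}^2$.
This permutation preserves crossing and takes lifts of a curve $\delta$ to lifts of the curve $F(\delta)$.
\end{enumerate}

\subsection{The Proof of Theorem \ref{thm:main}}

Our ping-pong sets record that a curve runs alongside $\alpha$ for three crossings with $\beta$.

\begin{definition}
For crossing curves $\alpha$ and $\beta$, let $P(\alpha,\beta)$ be the set of curves $\delta$ such that some lift of $\delta$ and some lift of $\alpha$ cross the same three distinct lifts of $\beta$.
\end{definition}

Clearly $\alpha\in P(\alpha,\beta)$, and every curve in $P(\alpha,\beta)$ crosses $\beta$.

\begin{theorem}\label{thm:pp}
Let $W$ be a multitwist along a multicurve $\mathcal{B}$, in which $\beta\in\mathcal{B}$ has exponent $n$.
Let $\alpha$ and $\gamma$ be curves crossing $\beta$.
If
\[
\lvert n\rvert\ \geq\ \frac{i(\alpha,\gamma)+3}{i(\beta,\gamma)}+2,
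\]
then $W(P(\alpha,\beta))\subseteq P(\beta,\gamma)$.
\end{theorem}

We prove this in Section \ref{sec:proof}.
To apply it, we split a word into blocks of commuting letters.
The result is the central form used in \cite{Kob,Seo,Run}, which Runnels attributes to M.~Kapovich; it is a version of the Cartier--Foata normal form \cite{CF}.

\begin{lemma}\label{lem:form}
Every nontrivial $w\in A(\Gamma)$ has a factorization $w=w_r\cdots w_1$ with the following properties.
Each $w_k$ is a product of nonzero powers of the members of a multicurve $\mathcal{B}_k\subseteq\mathcal{F}$, one power for each member.
Moreover, there are $\beta_k\in\mathcal{B}_k$ such that $\beta_k$ crosses $\beta_{k+1}$ for $1\leq k<r$.
\end{lemma}

\begin{proof}
Among the factorizations with the first property, allowing empty $\mathcal{B}_k$, take one that minimizes $\sum_k k\lvert\mathcal{B}_k\rvert$.
Discard empty factors on the left, so that $\mathcal{B}_r\neq\emptyset$.
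For $k\geq2$, each member of $\mathcal{B}_k$ crosses a member of $\mathcal{B}_{k-1}$, since otherwise moving its power into $w_{k-1}$ would lower the sum.
So we can choose $\beta_r,\beta_{r-1},\dots,\beta_1$ in turn.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Factor a nontrivial $w\in A(\Gamma)$ as in Lemma \ref{lem:form} and put $W_k=\varphi(w_k)$.
This is a multitwist along $\mathcal{B}_k$, in which the exponent of $\beta_k$ is a nonzero multiple of $m$.
We show that $\varphi(w)=W_r\cdots W_1$ is nontrivial.

If $r=1$, take any curve $\alpha$ on $\Sigma$ crossing $\beta_1$.
Theorem \ref{thm:pp} with $\gamma=\alpha$ gives $W_1^5(\alpha)\in P(\beta_1,\alpha)$.
Hence $W_1^5(\alpha)$ crosses $\alpha$, and $W_1\neq1$.

If $r\geq2$, put $\delta_k=W_k\cdots W_1(\beta_1)$.
Then $\delta_1=\beta_1\in P(\beta_1,\beta_2)$.
By \eqref{eq:bound}, Theorem \ref{thm:pp} and induction,
\[
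\delta_k\in P(\beta_k,\beta_{k+1})\qquad(1\leq k<r).
\]
In particular $\delta_{r-1}$ crosses $\beta_r$.
So does $\delta_r$, because $W_r$ fixes $\beta_r$.

Suppose that $\delta_r=\beta_1$.
Then $\beta_1$ crosses $\beta_r$, so Theorem \ref{thm:pp} applies once more, with $(\alpha,\beta,\gamma)=(\beta_{r-1},\beta_r,\beta_1)$.
It gives $\beta_1=\delta_r\in P(\beta_r,\beta_1)$.
Thus the simple curve $\beta_1$ crosses itself, which is absurd.
Therefore $\varphi(w)$ moves $\beta_1$.
\end{proof}

\subsection{Guide to Readers}\label{sec:guide}

It remains to prove Theorem \ref{thm:pp}.
Section \ref{sec:count} contains the one estimate we need, Section \ref{sec:twist} describes a lift of a multitwist, and Section \ref{sec:proof} combines the two.

Ping-pong along a central form is Koberda's strategy \cite{Kob}.
The sets $P(\alpha,\beta)$ are relaxed versions of Seo's sets $\operatorname{PP}_3$.
The idea of twisting the two neighbors of a lift apart until lifts of $\gamma$ separate them is also Seo's \cite[Proposition 4.5]{Seo}.
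Lemma \ref{lem:twist} and the first half of the proof of Lemma \ref{lem:count} correspond to parts of his Propositions 3.5 and 2.8(1).
Three crossings play a similar role in Leininger's proof of the Behrstock inequality, recorded in \cite{Man}.
We use none of these results, and three changes make the argument short.

\begin{enumerate}
\item
The game ends by using the starting curve as the last reference curve, so that a relation would force a simple curve to cross itself.
In \cite{Seo}, the starting curve is excluded by carrying at least $\Delta(\mathcal{F})+1$ lifts through the game and bounding how long two crossing lifts can run together.
We need only three lifts, and that bound, its lemma on geodesic triangles and the least common multiples all disappear.
\item
A whole multitwist is applied in one step.
The ping-pong sets therefore need not be invariant under commuting twists, and their definition involves no multicurve.
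\item
A direct count replaces the dual trees, the equivariant maps onto them and the induced actions of twists.
It also reduces the term $2\,i(\alpha,\gamma)$ to $i(\alpha,\gamma)$.
\end{enumerate}

\section{Counting Lifts}\label{sec:count}

We keep the following notation for the rest of the paper.
Let $\mathcal{B}$ be a multicurve, let $\beta\in\mathcal{B}$, and let $\alpha$ and $\gamma$ be curves crossing $\beta$.
Put $p=i(\beta,\gamma)$.
Given crossing lifts $\tilde\alpha$ and $\tilde\beta$ of $\alpha$ and $\beta$, let $\tilde\beta_-$ and $\tilde\beta_+$ be the lifts of $\mathcal{B}$ that $\tilde\alpha$ crosses immediately before and after $\tilde\beta$.
They need not be lifts of $\beta$.
By \ref{H1},
\begin{equation}\label{eq:next}
\parbox{0.8\textwidth}{a geodesic that crosses $\tilde\beta$ and another lift of $\mathcal{B}$ met by $\tilde\alpha$ also crosses whichever of $\tilde\beta_-,\tilde\beta_+$ lies on the same side of $\tilde\beta$ as that lift.}
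\end{equation}
The lifts of $\mathcal{B}$ cut $\mathbb{H}^2$ into convex regions.
Let $U_\pm$ be the region that has both $\tilde\beta$ and $\tilde\beta_\pm$ among its sides.
Finally, consider the connected set
\[
K=\tilde\beta_-\cup\tilde\alpha\cup\tilde\beta_+ .
\]

\begin{lemma}\label{lem:count}
Among the lifts of $\gamma$ that cross $\tilde\beta$, at most $2p+i(\alpha,\gamma)$ meet $K$.
\end{lemma}

\begin{proof}
First, at most $p$ of them meet $\tilde\beta_-$.
Otherwise, by \ref{H2}, two of those that meet $\tilde\beta_-$ have the form $\tilde\gamma$ and $g\tilde\gamma$, where $g\neq1$ stabilizes $\tilde\beta$.
The translation $g$ preserves $U_-$, and its only invariant geodesic is $\tilde\beta$.
So $\tilde\gamma$ crosses three distinct sides $\tilde\beta$, $\tilde\beta_-$, $g^{-1}\tilde\beta_-$ of the convex region $U_-$, which is impossible.
In the same way, at most $p$ meet $\tilde\beta_+$.

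The remaining lifts that meet $K$ miss $\tilde\beta_\pm$, so each crosses $\tilde\alpha$ at a single point.
It suffices to show that these points have distinct images in $\Sigma$.
Indeed, the images lie in $\alpha\cap\gamma$, and there are no such points when $\alpha=\gamma$.
Suppose that a deck transformation $g\neq1$ takes one such point $\tilde\alpha\cap\tilde\gamma$ to another, $\tilde\alpha\cap\tilde\gamma'$.
Since $\alpha$ and $\gamma$ are simple, $g\tilde\alpha=\tilde\alpha$ and $g\tilde\gamma=\tilde\gamma'$.
Hence $g\tilde\beta$ crosses both $\tilde\alpha$ and $\tilde\gamma'$, and $g\tilde\beta\neq\tilde\beta$ because $g$ translates along $\tilde\alpha$.
By \eqref{eq:next}, $\tilde\gamma'$ crosses $\tilde\beta_-$ or $\tilde\beta_+$, a contradiction.
\end{proof}

\section{Lifts of Multitwists}\label{sec:twist}

\begin{lemma}\label{lem:twist}
Let $W$ be a multitwist along $\mathcal{B}$ in which $\beta$ has exponent $n$.
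Then there are a lift $\tilde W$ of a bi-Lipschitz representative of $W$ and a generator $h$ of the stabilizer of $\tilde\beta$ such that
\[
\tilde W_*\tilde\beta_-=\tilde\beta_-\qquad\text{and}\qquad \tilde W_*\tilde\beta_+=h^{\lvert n\rvert}\tilde\beta_+ .
\]
\end{lemma}

\begin{proof}
Represent $W$ by the usual shears in thin disjoint collars of the curves of $\mathcal{B}$.
Removing the lifted open collars from $U_\pm$ leaves a connected set $V_\pm$, on which any lift of $W$ agrees with a deck transformation.
Let $\tilde W$ be the lift that is the identity on $V_-$.
The lifted collar of $\tilde\beta$ is a strip $\mathbb{R}\times[0,1]$, with $\mathbb{R}\times\{0\}\subset V_-$ and $\mathbb{R}\times\{1\}\subset V_+$.
For a suitable direction of $\mathbb{R}$, the map $\tilde W$ acts on it by $(s,t)\mapsto(s+\lvert n\rvert t,\,t)$, and a generator $h$ of the stabilizer acts by $(s,t)\mapsto(s+1,t)$.
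So $\tilde W=h^{\lvert n\rvert}$ on $V_+$.
The lemma follows, because $\tilde\beta_\pm$ has the same endpoints as a boundary line of $V_\pm$.
\end{proof}

\section{The Proof of Theorem \ref{thm:pp}}\label{sec:proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.15]
\draw[gray] (-0.4,1.4)--(9.4,1.4);
\draw[gray] (-0.4,-1.4)--(9.4,-1.4);
\draw (-0.4,0)--(9.4,0) node[right]{$\tilde\beta$};
\draw[very thick] (0.8,-1.4)--(2,1.4);
\draw[very thick] (0.2,-1.4) arc (180:0:0.6);
\draw[very thick] (1.4,1.4) arc (180:360:0.6);
\draw[very thick] (7,-1.4)--(8.2,1.4);
\draw[very thick] (6.4,-1.4) arc (180:0:0.6);
\draw[very thick] (7.6,1.4) arc (180:360:0.6);
\draw (3.2,1.4)--(3.2,-1.4) node[below]{$\tilde\gamma_{k+1}$};
\draw (4.2,1.4)--(4.2,-1.4) node[below]{$\tilde\gamma_{k+2}$};
\draw (5.2,1.4)--(5.2,-1.4) node[below]{$\tilde\gamma_{k+3}$};
\draw[dashed,thick] (1.1,-1.4) .. controls (1.6,0) and (7.4,0) .. (7.9,1.4);
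\node at (0.05,-0.85) {$\tilde\beta_-$};
\node at (2.75,0.8) {$\tilde\beta_+$};
\node at (1.3,0.4) {$\tilde\alpha$};
\node at (9.1,0.7) {$h^{\lvert n\rvert}\tilde\beta_+$};
\node at (6.1,0.75) {$\tilde W_*\tilde\delta$};
\node[above] at (2,1.4) {$K$};
\node[above] at (8.2,1.4) {$h^{\lvert n\rvert}K$};
\end{tikzpicture}
\caption{Three lifts of $\gamma$ separate $K$ from $h^{\lvert n\rvert}K$. The plane $\mathbb{H}^2$ is drawn schematically as a band around $\tilde\beta$.}
\label{fig:pp}
\end{figure}

\begin{proof}[Proof of Theorem \ref{thm:pp}]
Let $\delta\in P(\alpha,\beta)$.
Choose lifts $\tilde\delta$ and $\tilde\alpha$ that cross the same three lifts of $\beta$, and let $\tilde\beta$ be the middle one of the three.
By \eqref{eq:next}, $\tilde\delta$ crosses both $\tilde\beta_-$ and $\tilde\beta_+$.
Take $\tilde W$ and $h$ from Lemma \ref{lem:twist}.
By \ref{H3}, the geodesic $\tilde W_*\tilde\delta$ is a lift of $W(\delta)$ that crosses $\tilde\beta_-$ and $h^{\lvert n\rvert}\tilde\beta_+$.
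So it meets both $K$ and $h^{\lvert n\rvert}K$; see Figure \ref{fig:pp}.

Using \ref{H2}, list the lifts of $\gamma$ crossing $\tilde\beta$ in order as $\tilde\gamma_j$, $j\in\mathbb{Z}$, with $h\tilde\gamma_j=\tilde\gamma_{j+p}$.
Put $k=2p+i(\alpha,\gamma)$, so that the hypothesis on $n$ reads
\[
\lvert n\rvert p\ \geq\ k+3 .
\]
The set $K$ is connected and contains a point of $\tilde\beta$.
By Lemma \ref{lem:count}, it meets at most $k$ of the $\tilde\gamma_j$.
Shift the indices so that $\tilde\gamma_0$ is the last $\tilde\gamma_j$ before this point that misses $K$.
Then $K$ lies strictly between $\tilde\gamma_0$ and $\tilde\gamma_{k+1}$, and so $h^{\lvert n\rvert}K$ lies strictly between $\tilde\gamma_{\lvert n\rvert p}$ and $\tilde\gamma_{\lvert n\rvert p+k+1}$.
Hence each of $\tilde\gamma_{k+1}$, $\tilde\gamma_{k+2}$, $\tilde\gamma_{k+3}$ separates $K$ from $h^{\lvert n\rvert}K$, and therefore crosses $\tilde W_*\tilde\delta$.
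These three lifts also cross $\tilde\beta$, so $W(\delta)\in P(\beta,\gamma)$.
\end{proof}

\begin{thebibliography}{Man13}

\bibitem[BH99]{BH}
M.~R. Bridson and A.~Haefliger, \emph{Metric spaces of non-positive curvature}, Grundlehren Math. Wiss. 319, Springer, 1999.

\bibitem[CF69]{CF}
P.~Cartier and D.~Foata, \emph{Probl\`emes combinatoires de commutation et r\'earrangements}, Lecture Notes in Math. 85, Springer, 1969.

\bibitem[CP01]{CP}
J.~Crisp and L.~Paris, \emph{The solution to a conjecture of Tits on the subgroup generated by the squares of the generators of an Artin group}, Invent. Math. \textbf{145} (2001), 19--36.

\bibitem[FM12]{FM}
B.~Farb and D.~Margalit, \emph{A primer on mapping class groups}, Princeton Math. Ser. 49, Princeton University Press, 2012.

\bibitem[Fun14]{Fun}
L.~Funar, \emph{On power subgroups of mapping class groups}, J. G\"okova Geom. Topol. \textbf{8} (2014); arXiv:0910.1493.

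\bibitem[HT02]{HT}
H.~Hamidi-Tehrani, \emph{Groups generated by positive multi-twists and the fake lantern problem}, Algebr. Geom. Topol. \textbf{2} (2002), 1155--1178.

\bibitem[Kob12]{Kob}
T.~Koberda, \emph{Right-angled Artin groups and a generalized isomorphism problem for finitely generated subgroups of mapping class groups}, Geom. Funct. Anal. \textbf{22} (2012), 1541--1590.

\bibitem[Man13]{Man}
J.~Mangahas, \emph{A recipe for short-word pseudo-Anosovs}, Amer. J. Math. \textbf{135} (2013); arXiv:1008.2217.

\bibitem[Run20]{Run}
I.~Runnels, \emph{Effective generation of right-angled Artin groups in mapping class groups}, arXiv:2004.13585 (2020). The constant and numbering quoted are those of the arXiv version.

\bibitem[Seo21]{Seo}
D.~Seo, \emph{Powers of Dehn twists generating right-angled Artin groups}, Algebr. Geom. Topol. \textbf{21} (2021), 1511--1533. Statements are numbered as in arXiv:1909.03394.

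\end{thebibliography}

\end{document}
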